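\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the Brezis--Nirenberg energy asymptotics]{A short proof of the energy asymptotics in the higher-dimensional Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank, K\"onig and Kova\v{r}\'{\i}k determined the leading order of the Brezis--Nirenberg energy for a small continuous potential in dimensions $N\geq4$, together with the profile, location, scale and amplitude of almost minimizers. We give a short proof of all these results. A first-order computation splits the Sobolev deficit of a function on the domain into two parts: the energy of the harmonic correction of a bubble, and the deficit of a function on the whole space. The mean value property evaluates the first part, and the Bianchi--Egnell inequality controls the second.
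\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Setting of the problem}
Consider a bounded open subset $\Omega$ of $\R^N$, $N\geq4$, and a potential $V\in C(\overline\Omega)$, and put $q=2N/(N-2)$. The Brezis--Nirenberg problem \cite{BrNi} concerns the infimum
\[
S(\eps V):=\inf_{0\not\equiv u\in H^1_0(\Omega)}\mathcal S_{\eps V}[u],
\qquad
\mathcal S_{\eps V}[u]:=\frac{\int_\Omega|\nabla u|^2\,dy+\eps\int_\Omega Vu^2\,dy}{\big(\int_\Omega|u|^q\,dy\big)^{2/q}} .
\]
At $\eps=0$ it equals the optimal Sobolev constant $S_N$ of $\R^N$ \cite{Au,Ta}. For $\eps>0$ it drops below $S_N$ provided that the set
\[
\mathcal N(V):=\{x\in\Omega: V(x)<0\}
\]
is not empty. Frank, K\"onig and Kova\v{r}\'{\i}k \cite{FKK} found how far it drops as $\eps\to0+$, and how functions that nearly attain it concentrate. This note reproves both results, under the same hypotheses, by a shorter argument.

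\smallskip
\textbf{Notation.} For $x\in\Omega$, let $H(x,\cdot)$ be the harmonic function in $\Omega$ with boundary values $|x-\cdot|^{2-N}$. The Robin function $\phi(x):=H(x,x)$ is continuous in $\Omega$, and $\phi\geq(\operatorname{diam}\Omega)^{2-N}$ by the maximum principle. We set
\[
\sigma_4:=\sup_{\mathcal N(V)}\frac{|V|}{\phi},
\qquad\text{and, for } N\geq5,\qquad
\gamma:=\frac{N-2}{N-4},\quad
\sigma_N:=\sup_{\mathcal N(V)}\phi^{-\frac2{N-4}}|V|^{\gamma}.
\]

All functions are real-valued, $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, and $\|\cdot\|$ is that of $L^2(\R^N)$. We work in the Hilbert space $\dot H^1=\{v\in L^q(\R^N):\nabla v\in L^2\}$ with norm $\|\nabla v\|$. Extension by zero makes $H^1_0(\Omega)$ a closed subspace, and $P$ denotes the orthogonal projection onto it. The \emph{Sobolev deficit}
\[
\delta[v]:=\|\nabla v\|^2-S_N\|v\|_q^2\geq 0
\]
vanishes on the cone $\M:=\{\alpha U_{x,\lambda}:\alpha\in\R,\ x\in\R^N,\ \lambda>0\}$ generated by the bubbles
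\[
U_{x,\lambda}(y):=\Big(\frac{\lambda}{1+\lambda^2|x-y|^2}\Big)^{\frac{N-2}2}.
\]
Note that $PU_{x,\lambda}$ is the solution in $H^1_0(\Omega)$ of $\Delta PU_{x,\lambda}=\Delta U_{x,\lambda}$. We write $T_{x,\lambda}^\perp$ for the set of $w\in H^1_0(\Omega)$ that are orthogonal to $PU_{x,\lambda}$ and to its first derivatives in $x$ and $\lambda$. Constants implicit in $\lesssim$ depend only on $N$, $\Omega$ and $V$.

\subsection{Main results}
The standing hypotheses are those of \cite{FKK}.

\begin{assumption}
$N\geq4$, the bounded open set $\Omega$ is of class $C^2$, and $V\in C(\overline\Omega)$ is negative somewhere in $\Omega$.
\end{assumption}

In particular, $0<\sigma_N<\infty$. The first theorem concerns the energy.

\begin{thm}[\cite{FKK}]\label{thm-energy}
As $\eps\to0+$,
\[
S_N-S(\eps V)=
\begin{cases}
C_N\,\sigma_N\,\eps^{\gamma}+o(\eps^\gamma), & N\geq5,\\[2pt]
\exp\big(-\frac4\eps(1+o(1))\,\sigma_4^{-1}\big), & N=4.
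\end{cases}
\]
\end{thm}

The second describes the functions that attain this energy to leading order.

\begin{thm}[\cite{FKK}]\label{thm-min}
Suppose that $u_\eps\in H^1_0(\Omega)$ satisfy
\begin{equation}\label{almost}
\lim_{\eps\to0}\frac{\mathcal S_{\eps V}[u_\eps]-S(\eps V)}{S_N-S(\eps V)}=0,
\qquad
\int_\Omega|u_\eps|^q\,dy=\Big(\frac{S_N}{N(N-2)}\Big)^{\frac q{q-2}}.
\end{equation}
Then, for small $\eps$,
\[
u_\eps=\alpha_\eps\,(PU_{x_\eps,\lambda_\eps}+w_\eps),
\qquad \alpha_\eps\in\R,\quad x_\eps\in\Omega,\quad\lambda_\eps>0,\quad w_\eps\in T^\perp_{x_\eps,\lambda_\eps}.
\]
Every sequence $\eps\to0+$ has a subsequence along which $x_\eps\to x_0$, where $x_0\in\mathcal N(V)$ attains the supremum $\sigma_N$, and along which the following holds for some $s\in\{\pm1\}$. If $N\geq5$, then
\begin{gather*}
\|\nabla w_\eps\|=o(\eps^{\gamma/2}),\qquad
\eps\lambda_\eps^{N-4}\to\frac{N(N-2)^2a_N\,\phi(x_0)}{2b_N|V(x_0)|},\\
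\alpha_\eps=s\big(1+D_N\sigma_N\eps^\gamma+o(\eps^\gamma)\big).
\end{gather*}
If $N=4$, then
\begin{gather*}
\|\nabla w_\eps\|\leq\exp\Big(-\frac2\eps(1+o(1))\,\sigma_4^{-1}\Big),\qquad
\eps\log\lambda_\eps\to\frac{2\phi(x_0)}{|V(x_0)|},\\
\alpha_\eps=s\Big(1+\exp\Big(-\frac4\eps(1+o(1))\,\sigma_4^{-1}\Big)\Big).
\end{gather*}
\end{thm}

With $\omega_N=|\mathbb S^{N-1}|$, the constants are
\[
a_N:=\int_{\R^N}\frac{dz}{(1+|z|^2)^{\frac{N+2}2}}=\frac{\omega_N}N,
\qquad
b_N:=\begin{cases}\int_{\R^N}(1+|z|^2)^{2-N}\,dz,&N\geq5,\\ \omega_4,&N=4,\end{cases}
\]
and, for $N\geq5$,
\[
C_N:=\Big(\frac{N(N-2)}{S_N}\Big)^{\frac{N-2}2}\,\frac{N-4}{N-2}\,\Big(\frac{N(N-2)^2a_N}{2}\Big)^{-\frac2{N-4}}b_N^{\gamma},
\qquad
D_N:=\frac{2\,C_N}{(N-4)S_N}.
\]
They have the same values as in \cite{FKK}. In the arXiv version of \cite[Theorem 1.3]{FKK} the factor $\sigma_N$ next to $D_N$ is missing from the statement. It is present at the end of the proof there, and it is needed because the problem depends only on the product $\eps V$.

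\subsection{Discussion}
For constant $V$, the blow-up of solutions of the Euler--Lagrange equation was analyzed by Han \cite{Ha} and Rey \cite{Rey1}, following conjectures of Brezis and Peletier \cite{BrPe}. Takahashi \cite{Tak}, adapting ideas of Wei \cite{We}, obtained the energy asymptotics and the concentration point of minimizers in that case. Solutions with several bubbles and $V\in C^1$ are treated in \cite{KoLa}. For continuous $V$ and almost minimizers, the only proof we know is that of \cite{FKK}. Its scheme has recently been carried over to the biharmonic problem \cite{LLY}.

Write $U=U_{x,\lambda}$. The proof in \cite{FKK} expands each of the three integrals in $\mathcal S_{\eps V}$ twice, first at $PU$ and then at $PU+w$. This requires Rey's estimates \cite{Rey2} for $U-PU$, $H$ and $\nabla H$, and bounds on interaction integrals that depend on the dimension. We replace these expansions by the single formula
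\begin{equation}\label{idea}
\delta[PU+w]=\|\nabla(U-PU)\|^2+\delta[U+w]+\text{lower order terms}.
\end{equation}
It is obtained by differentiating $\|\cdot\|_q^2$ once along the segment from $PU+w$ to $U+w$, and the only pointwise information it needs is $U-PU\geq0$. The first term on the right produces the Robin function. The second term is never expanded. If $PU$ is chosen to approximate the given function best, then $U$ is a point of $\M$ nearest to $U+w$, so the stability theorem of Bianchi and Egnell \cite{BiEg} bounds this term from below. Formula \eqref{idea} gives the upper bound, the lower bound and the existence of the decomposition in Theorem \ref{thm-min}. A single compactness argument in $(x,\lambda)$ then yields the location, the scale and the size of $w$.

The Bianchi--Egnell inequality is the only result beyond textbook material that we quote. It involves neither $\Omega$ nor $V$. It stands in for two results that \cite{FKK} also quotes, namely concentration compactness and Rey's coercivity inequality, and these could be used instead (Remark \ref{rem-inputs}). Applied directly to $u_\eps$, it would give the boundary term only up to a non-sharp constant. The sharp constant comes from \eqref{idea}.

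Several ideas are borrowed. The reduction of almost minimizers to a problem in $(x,\lambda)$ follows \cite{FKK}. Choosing the parameters by best approximation is due to Bahri and Coron \cite{BaCo}, and comparing $U-PU$ with $H$ by the maximum principle is in \cite{Rey2}. Brezis and Lieb \cite{BrLi} obtained remainder terms on domains by attaching a harmonic tail to a function and applying the Sobolev inequality on $\R^N$. The $L^q$ norm of a bubble outside $\Omega$ is used for the same purpose in \cite{BiEg,CFW}, and we use it in Lemma \ref{lem-E}.

Section \ref{sec-upper} contains the expansion of the quotient and the upper bound. Almost minimizers are decomposed in Section \ref{sec-lower}, and both theorems are proved in Section \ref{sec-proof}. Two integrals involving a single bubble are computed in the appendix.

\section{\bf Upper bound}\label{sec-upper}

We abbreviate $U=U_{x,\lambda}$ and put
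\[
K:=\Big(\frac{S_N}{N(N-2)}\Big)^{\frac{N-2}2},\qquad
\kappa:=N(N-2)a_N,\qquad
m(\lambda):=\begin{cases}\lambda^{-2},&N\geq5,\\ \lambda^{-2}\log\lambda,&N=4.\end{cases}
\]
From $-\Delta U=N(N-2)U^{q-1}$ and $\delta[U]=0$ we get
\begin{equation}\label{norms}
S_N\|U\|_q^{2-q}=N(N-2),\qquad \|U\|_q^2=K,\qquad\|\nabla U\|^2=S_NK.
\end{equation}
The function $\varphi:=U-PU$ is harmonic in $\Omega$ and equals $U$ outside $\Omega$. The maximum principle gives $0\leq\varphi\leq U$. Since $\varphi$ is orthogonal to $H^1_0(\Omega)$, its energy is
\begin{equation}\label{def-E}
E:=\|\nabla\varphi\|^2=\int_{\R^N}\nabla U\cdot\nabla\varphi\,dy=N(N-2)\int_{\R^N}U^{q-1}\varphi\,dy.
\end{equation}
Given $w\in H^1_0(\Omega)$, we write
\begin{equation}\label{def-eta}
v:=PU+w,\qquad R:=\delta[U+w],\qquad \eta^2:=\|\nabla(v-U)\|^2=E+\|\nabla w\|^2.
\end{equation}

The following expansion will be applied both to test functions, for which $w=0$ and $R=0$, and to almost minimizers.

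\begin{thm}\label{thm-exp}
Let $(\eps,x,\lambda,w)$ run through a sequence with $\eps\to0+$, $\eta\to0$ and $\|\nabla w\|^2\lesssim R$. Then $\lambda\to\infty$, eventually $x\in\Omega$, and
\begin{equation}\label{expansion}
K\big(S_N-\mathcal S_{\eps V}[v]\big)=\beta\,\eps\,m(\lambda)-(1+o(1))\big(\kappa\,\phi(x)\lambda^{2-N}+R\big).
\end{equation}
Here $\beta$ is bounded, and $\beta\to-b_NV(x_0)$ along every subsequence with $x\to x_0\in\Omega$.
\end{thm}

\begin{cor}\label{cor-upper}
The gap $g:=S_N-S(\eps V)$ is positive for small $\eps$, and
\[
\liminf_{\eps\to0+}\eps^{-\gamma}g\geq C_N\sigma_N\quad(N\geq5),
\qquad
\liminf_{\eps\to0+}\eps\log g\geq-4/\sigma_4\quad(N=4).
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor-upper}]
We replace $\lambda$ by a variable $t>0$ and define a function $F$ on $\Omega\times(0,\infty)$ by
\begin{equation}\label{def-F}
\begin{aligned}
\lambda&=t\,\eps^{-\frac1{N-4}}, & F(z,t)&:=-b_NV(z)\,t^{-2}-\kappa\,\phi(z)\,t^{2-N}, && N\geq5,\\
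\lambda&=e^{t/\eps}, & F(z,t)&:=-b_4\big(V(z)\,t+2\phi(z)\big), && N=4.
\end{aligned}
\end{equation}
Fix $(z,t)$ and take $x=z$, $w=0$. Then $\eta^2=E\to0$ by Lemma \ref{lem-E}, so Theorem \ref{thm-exp} applies. Since $\kappa=2b_4$ for $N=4$, it gives
\[
Kg\geq\eps^\gamma\big(F(z,t)+o(1)\big)\quad(N\geq5),
\qquad
Kg\geq e^{-2t/\eps}\big(F(z,t)+o(1)\big)\quad(N=4).
\]

Let $N\geq5$. If $z\notin\mathcal N(V)$, then $F(z,\cdot)<0$. If $z\in\mathcal N(V)$, then $F(z,\cdot)$ has a unique maximum point $t$, at which
\begin{equation}\label{optimum}
t^{N-4}=\frac{(N-2)\kappa\,\phi(z)}{2b_N|V(z)|},
\qquad
F(z,t)=\frac{N-4}2\,\kappa\,\phi(z)\,t^{2-N}=KC_N\,\phi(z)^{-\frac2{N-4}}|V(z)|^\gamma.
\end{equation}
Hence $\sup F=KC_N\sigma_N$, and the claim follows.

Let $N=4$. For each $t>2/\sigma_4$ there is a $z$ with $F(z,t)>0$. Hence $g>0$ for small $\eps$ and $\liminf\eps\log g\geq-2t$. Now let $t$ decrease to $2/\sigma_4$.
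\end{proof}

Theorem \ref{thm-exp} rests on the following precise form of \eqref{idea}.

\begin{lem}\label{lem-split}
As $\eta\to0$, uniformly in $x\in\R^N$, $\lambda>0$ and $w\in H^1_0(\Omega)$,
\[
\delta[v]=E+R+o(\eta^2).
\]
\end{lem}

\begin{proof}
Join $v$ to $U+w$ by $v_\tau:=v+\tau\varphi$, $0\leq\tau\leq1$. Since $v_\tau-U=w-(1-\tau)\varphi$, the Sobolev inequality gives $\|v_\tau-U\|_q\lesssim\eta$ and $\|\varphi\|_q\lesssim\eta$. For every $\theta>0$ there is a constant $C_\theta$ such that
\[
\big||a+b|^{q-2}(a+b)-a^{q-1}\big|\leq\theta a^{q-1}+C_\theta|b|^{q-1}
\qquad\text{for all }a>0,\ b\in\R.
\]
Take $a=U$ and $b=v_\tau-U$, multiply by $\varphi\geq0$ and integrate. By \eqref{def-E} and H\"older's inequality,
\[
\Big|\int_{\R^N}\big(|v_\tau|^{q-2}v_\tau-U^{q-1}\big)\varphi\,dy\Big|
\leq\theta E+C_\theta\|v_\tau-U\|_q^{q-1}\|\varphi\|_q
\lesssim\theta\eta^2+C_\theta\eta^q.
\]
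As $q>2$ and $\theta$ is arbitrary, the left side is $o(\eta^2)$. Moreover, $S_N\|v_\tau\|_q^{2-q}=N(N-2)+O(\eta)$ by \eqref{norms}. Using \eqref{def-E} again, we find, uniformly in $\tau$,
\[
\frac d{d\tau}\,S_N\|v_\tau\|_q^2=2S_N\|v_\tau\|_q^{2-q}\int_{\R^N}|v_\tau|^{q-2}v_\tau\,\varphi\,dy=2E+o(\eta^2).
\]
Thus $S_N\|U+w\|_q^2=S_N\|v\|_q^2+2E+o(\eta^2)$. By orthogonality, $\|\nabla(U+w)\|^2=\|\nabla v\|^2+E$. Subtracting gives $R=\delta[v]-E+o(\eta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Since $E\to0$, Lemma \ref{lem-E} shows that $\lambda\dist(x,\R^N\setminus\Omega)\to\infty$. Hence $\lambda\to\infty$, eventually $x\in\Omega$, and $E=(1+o(1))\kappa\phi(x)\lambda^{2-N}$. By hypothesis $\eta^2\lesssim E+R$, so Lemma \ref{lem-split} yields
\[
\delta[v]=(1+o(1))(E+R).
\]
Next, $\|v-U\|_{L^2(\Omega)}\lesssim\|v-U\|_q\lesssim\eta$, and $\int_\Omega U^2\,dy\lesssim m(\lambda)$ by Lemma \ref{lem-V}. Therefore
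\[
\eps\,\Big|\int_\Omega V(v^2-U^2)\,dy\Big|
\lesssim\eps\big(m(\lambda)^{1/2}\eta+\eta^2\big)
\lesssim\eps^{3/2}m(\lambda)+\eps^{1/2}(E+R).
\]
Insert these two estimates into
\[
\|v\|_q^2\,\big(S_N-\mathcal S_{\eps V}[v]\big)=-\eps\int_\Omega Vv^2\,dy-\delta[v]
\]
and use $\|v\|_q^2\to K$. This gives \eqref{expansion} with $\beta=-m(\lambda)^{-1}\int_\Omega VU^2\,dy+o(1)$. The properties of $\beta$ follow from Lemma \ref{lem-V}.
\end{proof}

\section{\bf Lower bound. The decomposition}\label{sec-lower}

We show that every function with small deficit is, up to a factor, of the form required in Theorem \ref{thm-exp}. We use the following theorem of Bianchi and Egnell \cite{BiEg}, in which the distance is that of $\dot H^1$.

\begin{prop}[\cite{BiEg}]\label{prop-BE}
There is a constant $c_N>0$ such that $\delta[f]\geq c_N\dist(f,\M)^2$ for all $f\in\dot H^1$.
\end{prop}

\begin{prop}\label{prop-dec}
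Let $u=u_\eps\in H^1_0(\Omega)$ satisfy $\|u\|_q^2=K$ and $\delta[u]\to0$. Then, for small $\eps$, we can write $u=\alpha(PU_{x,\lambda}+w)$ in such a way that, with the notation \eqref{def-eta},
\[
\eta\to0,\qquad w\in T_{x,\lambda}^\perp,\qquad c_N\|\nabla w\|^2\leq R.
\]
\end{prop}

\begin{proof}
We have $\|\nabla u\|\to\|\nabla U\|$, and $\dist(u,\M)\to0$ by Proposition \ref{prop-BE}. Fix $0<\rho<\|\nabla U\|/4$ so small that the error term in Lemma \ref{lem-split} is at most $\eta^2/2$ in absolute value whenever $\eta\leq2\rho$. For small $\eps$ the set
\[
\mathcal B:=\{Z\in\M:\|\nabla(u-Z)\|\leq\rho\}
\]
is not empty, and its elements $\alpha U_{x,\lambda}$ satisfy $\frac12\leq|\alpha|\leq2$. It is compact, because $\|\nabla u\|>\rho$ and $U_{x,\lambda}\rightharpoonup0$ as $|x|+|\log\lambda|\to\infty$.

Let $Z=\alpha U_{x,\lambda}$ minimize $\|\nabla(u-PZ)\|$ over $\mathcal B$, and put $w:=u/\alpha-PU$. Since $P$ is a contraction and $Pu=u$,
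\[
|\alpha|\,\|\nabla w\|=\|\nabla(u-PZ)\|\leq\dist(u,\M)\to0.
\]

\emph{Proof of $\eta\to0$.} We have $\eta=|\alpha|^{-1}\|\nabla(u-Z)\|\leq2\rho$. Lemma \ref{lem-split} and $R\geq0$ give $E\leq\delta[u/\alpha]+\eta^2/2$. Adding $\|\nabla w\|^2$ to both sides, we obtain
\[
\eta^2/2\leq 4\,\delta[u]+\|\nabla w\|^2\to0.
\]

\emph{Proof of $w\in T_{x,\lambda}^\perp$.} Since $\|\nabla(u-Z)\|\leq2\eta\to0$, the constraint defining $\mathcal B$ is not active at $Z$ for small $\eps$. So the derivatives of $\|\nabla(u-\alpha PU_{x,\lambda})\|^2$ in $\alpha$, $x$ and $\lambda$ vanish. These are the required orthogonality relations.

\emph{Proof of $c_N\|\nabla w\|^2\leq R$.} Let $f:=\alpha(U+w)=u+\alpha\varphi$, so that $Pf=u$. If $Z'\in\mathcal B$, then the minimality of $Z$ gives
\[
\|\nabla(f-Z')\|\geq\|\nabla(u-PZ')\|\geq|\alpha|\,\|\nabla w\|.
\]
If $Z'\in\M\setminus\mathcal B$, then $\|\nabla(f-Z')\|\geq\rho-2\eta\geq|\alpha|\,\|\nabla w\|$ for small $\eps$. As $\M$ is a cone, we conclude that $\dist(U+w,\M)=\|\nabla w\|$. Now apply Proposition \ref{prop-BE} to $U+w$.
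\end{proof}

\begin{rem}\label{rem-inputs}
Proposition \ref{prop-BE} was used twice, and both uses can be replaced by results quoted in \cite{FKK}. The convergence $\dist(u,\M)\to0$ is Lions's theorem \cite{Li}. For small $w\in T_{x,\lambda}^\perp$, Taylor's formula gives
\[
R=\|\nabla w\|^2-N(N+2)\int_\Omega U^{q-2}w^2\,dy+o(\|\nabla w\|^2),
\]
and then $\|\nabla w\|^2\lesssim R$ by Rey's coercivity inequality \cite[Appendix D]{Rey2}.
\end{rem}

\section{\bf Proof of the main results}\label{sec-proof}

\begin{proof}[Proof of Theorems \ref{thm-energy} and \ref{thm-min}]
Let $u=u_\eps$ satisfy \eqref{almost}. Such families exist, because $g>0$ by Corollary \ref{cor-upper}. The conditions \eqref{almost} say that $S_N-\mathcal S_{\eps V}[u]=(1+o(1))g$ and $\|u\|_q^2=K$. In particular, for small $\eps$,
\[
0\leq\delta[u]\leq-\eps\int_\Omega Vu^2\,dy\lesssim\eps.
\]
So Proposition \ref{prop-dec} applies, and then so does Theorem \ref{thm-exp} with $v=u/\alpha$. We obtain
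\begin{equation}\label{balance}
Kg+R+\kappa\,\phi(x)\lambda^{2-N}=\beta\,\eps\,m(\lambda).
\end{equation}
Here the factors $1+o(1)$ have been absorbed into $\beta$, which is possible because the three terms on the left are nonnegative. Define $t>0$ in terms of $\lambda$ by \eqref{def-F}.

\emph{Compactness of the parameters.} By \eqref{balance}, $g\lesssim\eps\,m(\lambda)$. If $N\geq5$, this reads $\eps^{-\gamma}g\lesssim t^{-2}$, so $t$ is bounded by Corollary \ref{cor-upper}. If $N=4$, then $m(\lambda)=\lambda^{-2+o(1)}$, so $\eps\log g\leq-(2+o(1))\,t$, and Corollary \ref{cor-upper} gives
\begin{equation}\label{t-upper}
\limsup t\leq2/\sigma_4.
\end{equation}
Again by \eqref{balance}, $\phi(x)\lesssim t^{N-4}$ if $N\geq5$, and $\phi(x)\lesssim t$ if $N=4$. Since $\inf\phi>0$, the variable $t$ stays away from $0$. Since $\phi$ blows up at $\partial\Omega$ by Lemma \ref{lem-E}, the point $x$ stays away from $\partial\Omega$. Thus every sequence $\eps\to0+$ has a subsequence along which
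\[
(x,t)\to(x_0,t_0)\in\Omega\times(0,\infty)
\]
and $\alpha$ has a constant sign $s$. We pass to this subsequence, along which $\beta\to-b_NV(x_0)$.

\emph{The limit for $N\geq5$.} Dividing \eqref{balance} by $\eps^\gamma$ gives
\[
\eps^{-\gamma}(Kg+R)\to F(x_0,t_0)\leq\sup F=KC_N\sigma_N.
\]
On the other hand, $R\geq0$ and $\liminf\eps^{-\gamma}Kg\geq KC_N\sigma_N$. Consequently
\[
\eps^{-\gamma}g\to C_N\sigma_N,\qquad R=o(\eps^\gamma),\qquad F(x_0,t_0)=\sup F.
\]
The second relation gives $\|\nabla w\|=o(\eps^{\gamma/2})$. By \eqref{optimum}, the third shows that $x_0\in\mathcal N(V)$ attains $\sigma_N$, and that $\eps\lambda^{N-4}=t^{N-4}$ has the asserted limit.

\emph{The limit for $N=4$.} Multiplying \eqref{balance} by $\lambda^2$ gives
\[
\lambda^2(Kg+R)\to F(x_0,t_0)=-b_4\big(V(x_0)\,t_0+2\phi(x_0)\big).
\]
The limit is nonnegative, so $V(x_0)<0$ and
\[
t_0\geq\frac{2\phi(x_0)}{|V(x_0)|}\geq\frac2{\sigma_4}.
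\]
By \eqref{t-upper}, both inequalities are equalities. Thus $x_0$ attains $\sigma_4$, and $\eps\log\lambda=t$ has the asserted limit. Moreover $F(x_0,t_0)=0$, so that
\[
g+R=o(\lambda^{-2}),\qquad\text{where}\qquad\lambda^{-2}=\exp\Big(-\frac4\eps(1+o(1))\,\sigma_4^{-1}\Big).
\]
This gives the bound on $\|\nabla w\|$ and, together with Corollary \ref{cor-upper}, the limit $\eps\log g\to-4/\sigma_4$.

In all dimensions, the asymptotics of $g$ hold along a subsequence of any sequence $\eps\to0+$. This proves Theorem \ref{thm-energy}.

\emph{The amplitude.} By Lemma \ref{lem-E}, $E=(1+o(1))\kappa\phi(x_0)\lambda^{2-N}$. In both cases above we found $R=o(\lambda^{2-N})$. Hence $\|\nabla w\|^2\lesssim R=o(E)$, and $\delta[v]=(1+o(1))E$ by Lemma \ref{lem-split}. Since $w$ is orthogonal to $PU$, we have $\|\nabla v\|^2=S_NK-E+\|\nabla w\|^2$. Therefore
\[
\alpha^{-2}S_NK=S_N\|v\|_q^2=\|\nabla v\|^2-\delta[v]=S_NK-(2+o(1))E,
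\]
that is,
\[
|\alpha|=1+(1+o(1))\,\frac{\kappa\,\phi(x_0)}{S_NK}\,\lambda^{2-N}.
\]
For $N=4$ this is the asserted formula, by the asymptotics of $\lambda^{-2}$. For $N\geq5$, \eqref{optimum} gives $\kappa\phi(x_0)t_0^{2-N}=\frac2{N-4}KC_N\sigma_N$, and hence $|\alpha|=1+(D_N\sigma_N+o(1))\eps^\gamma$. This proves Theorem \ref{thm-min}.
\end{proof}

\appendix

\section{Auxiliary results}

We keep the notation of Section \ref{sec-upper} and put $d:=\dist(x,\R^N\setminus\Omega)$.

\begin{lem}\label{lem-E}
For all $x\in\R^N$ and $\lambda>0$,
\begin{equation}\label{E-lower}
E\gtrsim(1+\lambda d)^{2-N}.
\end{equation}
As $\lambda d\to\infty$, uniformly in $x\in\Omega$,
\begin{equation}\label{E-asymp}
E=(1+o(1))\,\kappa\,\phi(x)\lambda^{2-N}.
\end{equation}
In particular, $\phi(x)\gtrsim d^{2-N}$ for all $x\in\Omega$.
\end{lem}

\begin{proof}
\emph{Proof of \eqref{E-lower}.} Since $\Omega$ is bounded and satisfies a uniform exterior cone condition, $|B_r(y)\setminus\Omega|\gtrsim r^N$ for all $y\notin\Omega$ and $r>0$. Choose $y\notin\Omega$ with $|x-y|=d$, and let $r=d+\lambda^{-1}$. On $B_r(y)\subset B_{2r}(x)$ we have $U^q\gtrsim\lambda^N(\lambda r)^{-2N}$. As $\varphi=U$ outside $\Omega$, it follows that $\|\varphi\|_q^q\gtrsim(\lambda r)^{-N}$. Now use $E\geq S_N\|\varphi\|_q^2$.

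\emph{Proof of \eqref{E-asymp}.} For $y\in\partial\Omega$,
\[
\big(1+(\lambda d)^{-2}\big)^{-\frac{N-2}2}\leq\frac{\varphi(y)}{\lambda^{-\frac{N-2}2}H(x,y)}\leq1.
\]
By the maximum principle these bounds persist in $\Omega$, so $\varphi(x)=(1+o(1))\lambda^{-\frac{N-2}2}\phi(x)$. Since $U$ is radial about $x$ and $\varphi$ is harmonic in $B_d(x)$, the mean value property gives
\[
\int_{B_d(x)}U^{q-1}\varphi\,dy=\varphi(x)\int_{B_d(x)}U^{q-1}\,dy=(1+o(1))\,a_N\,\phi(x)\lambda^{2-N}.
\]
Since $0\leq\varphi\leq U$, the integral over the complement of $B_d(x)$ lies between $0$ and
\[
\int_{\R^N\setminus B_d(x)}U^q\,dy\lesssim(\lambda d)^{-N},
\]
which is $o(E)$ by \eqref{E-lower}. Thus \eqref{E-asymp} follows from \eqref{def-E}.

The bound on $\phi$ follows by comparing \eqref{E-lower} with \eqref{E-asymp} as $\lambda\to\infty$ with $x$ fixed.
\end{proof}

\begin{lem}\label{lem-V}
Let $x\in\Omega$ and $\lambda\to\infty$. Then $\int_\Omega U^2\,dy\lesssim m(\lambda)$, uniformly in $x$. If in addition $x\to x_0\in\Omega$, then
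\[
\int_\Omega VU^2\,dy=\big(b_NV(x_0)+o(1)\big)\,m(\lambda).
\]
\end{lem}

\begin{proof}
For every fixed $r>0$,
\[
\int_{B_r(x)}U^2\,dy=\lambda^{-2}\int_{|z|<\lambda r}\frac{dz}{(1+|z|^2)^{N-2}}=(b_N+o(1))\,m(\lambda).
\]
The choice $r=\operatorname{diam}\Omega$ gives the first claim. Because the leading term does not depend on $r$, we also have $\int_{\Omega\setminus B_r(x)}U^2\,dy=o(m(\lambda))$ for every $r>0$. The second claim follows by taking $r$ small and using the continuity of $V$ at $x_0$.
\end{proof}

\end{document}
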